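\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{\mathbb{N}^{<\mathbb{N}}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\IF}{\mathrm{IF}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\HI}{\mathrm{HI}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Con}{\mathrm{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fA}{\mathfrak{A}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Exact complexity of inevitable classes.]{The exact complexity of
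containing an inevitable subspace.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that containing a hereditarily indecomposable subspace, containing a
minimal subspace, and containing a continuously tight subspace are
$\Sigma^1_2$-complete properties of separable Banach spaces. Braga had shown
that they are $\Sigma^1_1$-hard and asked for their exact complexity. We also
prove that the class of minimal spaces is neither analytic nor coanalytic, and
that the set of continuously tight bases is complete coanalytic.
\end{abstract}
\maketitle

\section{Introduction.}

Following Bossard \cite{Bo}, we regard separable Banach spaces as points of the
standard Borel space $\SB$ of closed subspaces of $C(\Delta)$, where $\Delta$ is
the Cantor set. A class $\cP\subset\SB$ raises two questions: how complicated is
$\cP$, and how complicated is the class $\Con_\cP$ of spaces which contain an
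isomorphic copy of a member of $\cP$?

These questions are of special interest for the classes which occur in
dichotomies. Gowers \cite{Go} proved that a space without unconditional basic
sequences has a hereditarily indecomposable subspace. Ferenczi and Rosendal
\cite{FR} proved that a space without minimal subspaces has a continuously tight
subspace. Write $\HI$, $\M$ and $\CT$ for the classes of hereditarily
indecomposable, minimal and continuously tight spaces. Their complexity was
studied in \cite{Br}. The upper bound for $\Con_\M$ below is due to Rosendal
\cite{R}.

\begin{thm}\textbf{(Braga)}\label{braga}
The class $\HI$ is complete coanalytic, and $\M$ is $\Delta^1_2$. Each of
$\Con_\HI$, $\Con_\M$ and $\Con_\CT$ is $\Sigma^1_1$-hard and $\Sigma^1_2$.
\end{thm}

Braga asked for the exact complexities, and in particular whether $\Con_\M$ is
$\Sigma^1_2$-complete. The closest later work that we know of is due to Kurka
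\cite{Ku}. He showed that the class of spaces which embed into $c_0$ is complete
analytic. By summing Tsirelson-type spaces over a tree, he also showed that the
Schur and Dunford--Pettis properties are $\Pi^1_2$-complete (see \cite{Ca} for
further applications). Our main theorem closes the three gaps in the second
sentence of Theorem \ref{braga}. We write $T$ for Tsirelson's space.

\begin{thm}\label{main}
The classes $\Con_\HI$, $\Con_\M$ and $\Con_\CT$ are $\Sigma^1_2$-complete.
Moreover, let $\cP\in\{\HI,\M\}$, let $U\in\{\ell_1,T\}$, and let
$A\subset 2^\N$ be $\Sigma^1_2$. Then there is a Borel map $\Psi:2^\N\to\SB$
such that $\Psi(\xi)\in\Con_\cP$ for $\xi\in A$, and $\Psi(\xi)$ is
$U$-saturated for $\xi\notin A$.
\end{thm}

The next table compares our results with those of \cite{Br}. The asterisk marks
a bound which is a quick consequence of \cite{Ku}.

\bigskip
\begin{center}\small
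\begin{tabular}{lll}
\hline
Class & Bounds in \cite{Br} & This paper\\
\hline
Containing a HI subspace & $\Sigma^1_1$-hard, $\Sigma^1_2$ & $\Sigma^1_2$-complete\\
Containing a minimal subspace & $\Sigma^1_1$-hard, $\Sigma^1_2$ & $\Sigma^1_2$-complete\\
Containing a cont.\ tight subspace & $\Sigma^1_1$-hard, $\Sigma^1_2$ & $\Sigma^1_2$-complete\\
Continuously tight bases & $\Pi^1_1$-hard, $\Sigma^1_2$ & $\Pi^1_1$-complete\\
Minimal spaces & $\Delta^1_2$ & $\Pi^1_1$-hard, $(*)$ $\Sigma^1_1$-hard\\
\hline
\end{tabular}
\end{center}
\bigskip

So the least projective class containing each of these five sets is now
determined. In the reductions of \cite{Br}, a branch of a tree produces one
prescribed subspace. To reach the second projective level we need a branch to
affect \emph{every} subspace. Most of the paper is devoted to the following
construction.

\begin{thm}\label{trees}
Let $U\in\{\ell_1,T\}$. There are Borel families $(X_\theta)_{\theta\in\Tr}$ and
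$(H_\theta)_{\theta\in\Tr}$ of Banach spaces with bases such that
\begin{enumerate}[(i)]
\item if $\theta$ is well-founded, then $X_\theta$ is minimal and $H_\theta$ is
hereditarily indecomposable;
\item if $\theta$ is ill-founded, then $X_\theta$ and $H_\theta$ are
$U$-saturated.
\end{enumerate}
\end{thm}

The spaces $X_\theta$ are relatives of Schlumprecht's space \cite{S}, whose
minimality is proved in \cite{AS}. The spaces $H_\theta$ are relatives of the
Gowers--Maurey space \cite{GM}. Such spaces are defined by a sequence of
weighted norms, and the idea of combining these norms by an outer norm other
than the supremum goes back to Odell and Schlumprecht \cite{OS}. We index the
weights by the nodes of $\theta$, and take a Baire sum as the outer norm. For a
different use of well-founded trees in HI constructions, see \cite{AM}.

Section \ref{back} fixes notation and lists the known results we use. In Section
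\ref{seclemma} we prove an amalgamation lemma which reduces Theorem \ref{main}
to Theorem \ref{trees}. Section \ref{secbaire} treats the outer norm. In Section
\ref{secnorm} we define $X_\theta$ and $H_\theta$ and settle the ill-founded
case. Section \ref{secclasses} contains the well-founded case and the results in
the table. Our methods do not answer the following question.

\begin{problem}
The class $\CT$ of continuously tight \emph{spaces} is $\Pi^1_1$-hard and
$\Sigma^1_2$. Is it coanalytic?
\end{problem}

\section{Background.}\label{back}

For descriptive set theory we follow \cite{K}. Hardness and completeness refer
to Borel reductions. We write $\Tr$, $\WF$ and $\IF$ for the sets of all trees,
well-founded trees and ill-founded trees on $\N=\{1,2,\dots\}$. The set $\WF$ is
complete coanalytic. We fix an enumeration $(s_n)$ of $\NN$ in which every node
comes after its predecessors.

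Banach spaces are real, and subspaces are closed and infinite dimensional. A
space is \emph{minimal} if it embeds into each of its subspaces. It is
\emph{$U$-saturated} if each of its subspaces has a subspace which embeds into
$U$. It is \emph{hereditarily indecomposable} (HI) if no subspace is a direct
sum of two subspaces. A space with a basis is HI if and only if, for all block
subspaces $Y,Y'$ and all $\eps>0$, there are $y\in Y$ and $y'\in Y'$ with
$\|y-y'\|<\eps\|y+y'\|$. An HI space is not isomorphic to a proper subspace
\cite{GM}, so it has no minimal subspace.

Let $(e_n)$ be a basic sequence. Let $bb(e_n)$ be the set of its normalized
block sequences with coefficients in a countable field which contains the norms
of the blocks. It carries the product of the discrete topologies. The sequence
$(e_n)$ is \emph{continuously tight} if one can assign to each
$\bar y\in bb(e_n)$, continuously, finite intervals $I_1<I_2<\cdots$ such that
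\begin{equation}\label{tight}
[\bar y]\not\hookrightarrow\Big[e_n: n\notin\bigcup_{j\in S}I_j\Big]
\quad\text{for every infinite }S\subset\N.
\end{equation}
Here brackets denote closed linear spans. A space is continuously tight if it
has such a basis. Such a space has no minimal subspace, and every space without
minimal subspaces has a continuously tight subspace
\cite[Proposition 3.3 and Theorem 3.13]{FR}.

We also write $(e_n)$ for the unit vector basis of $c_{00}$, and $Ix$ for the
restriction of $x$ to a set $I$. A seminorm $N$ on $c_{00}$ is \emph{bimonotone}
if $N(Ix)\le N(x)$ for all intervals $I$. A \emph{Borel family}
$(X_\theta)_{\theta\in\Tr}$ consists of the completions of $c_{00}$ under
bimonotone norms for which $(e_n)$ is normalized and
$\theta\mapsto\|x\|_{X_\theta}$ is Borel for each $x\in c_{00}$. Such a family
is realized isometrically by a Borel map $\Tr\to\SB$ \cite[Section 2]{Ku}.

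Throughout, $U$ is either $\ell_1$ or $T$, with its usual norm and basis
$(u_n)$. We use the following properties, which are trivial for $\ell_1$.
\begin{enumerate}[(U1)]
\item There is $c$ such that, whenever $I_1<I_2<\cdots$ are finite intervals,
$m_k\in I_k$ and $\supp x_k\subset I_k$, the numbers $\|\sum x_k\|_U$ and
$\|\sum\|x_k\|_Uu_{m_k}\|_U$ differ by a factor of at most $c$
\cite[Proposition II.4]{CS}.
\item If $x_1<\dots<x_n$ are supported in $[n,\infty)$, then
$\sum\|x_i\|_U\le2\|\sum x_i\|_U$.
\item For each $q>1$, the lattice $U$ has a lower $q$-estimate and is
$q$-concave (\cite[Chapter V]{CS} and \cite[Theorem 1.f.7]{LT}).
\end{enumerate}
The space $T$ is reflexive and has no minimal subspace
\cite[Corollary VI.b.6]{CS}. Its norm is equivalent to the modified Tsirelson
norm $\|\cdot\|_{T'}$, which is defined with disjoint sets in place of
successive sets \cite[Chapter V]{CS}.

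Finally, let $1\le q<p$, and let $b'$ be obtained from $b\in c_{00}$ by deleting
$R$ coordinates of largest modulus. Then $\|b'\|_\infty\le R^{-1/q}\|b\|_q$, and
hence
\begin{equation}\label{delete}
\|b'\|_p\le R^{1/p-1/q}\|b\|_q.
\end{equation}

\section{An amalgamation lemma.}\label{seclemma}

Here we show how to add an existential quantifier to a reduction. The use of a
tree space for this purpose comes from \cite{Ku}. The construction and the
argument are variants of those of Argyros and Dodos \cite{AD}. We give the
details because we must avoid creating minimal subspaces.

Fix a dense sequence $(d_m)$ in the unit sphere of $C(\Delta)$. Let $\Lambda$ be
the set of nonempty finite sequences in $\N\times\N$, enumerated so that every
node comes after its predecessors. If the last entry of $t\in\Lambda$ is
$(m,n)$, put $d_t=d_m$. A \emph{path} is a downward closed chain of $\Lambda$,
finite or infinite. The paths form a compact set $\cK\subset2^\Lambda$. For
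$x\in c_{00}(\Lambda)$ and $\sigma\in\cK$, let
\[
\rho_\sigma(x)=\max\Big\{\Big\|\sum_{t\in s}x(t)d_t\Big\|: s\text{ a segment of }\sigma\Big\},
\qquad \rho(x)=\max_{\sigma\in\cK}\rho_\sigma(x).
\]
The function $\sigma\mapsto\rho_\sigma(x)$ is locally constant. Let $x^t$ be the
restriction of $x$ to $\{t':t'\succeq t\}$, and put
\[
q_j(x)=2^{-j}\max\Big\{\sum_{t\in B}\rho(x^t): B\text{ an antichain},\ |B|\le4^j\Big\},
\qquad \|x\|=\Big\|\sum_{j\ge1}q_j(x)u_j\Big\|_U .
\]
We have $2^{-j}\rho\le q_j\le\min\{2^j\rho,2^{-j}\|\cdot\|_1\}$, and all these
seminorms are bimonotone. Let $\fA$ be the completion of $c_{00}(\Lambda)$. If
$x$ is supported on a path $\sigma$, then $q_j(x)=2^{-j}\rho_\sigma(x)$. So the
restriction $P_\sigma$ to $\sigma$ is a bounded projection, and $\|P_\sigma x\|$
is a constant multiple of $\rho_\sigma(x)$.

\begin{lemma}\label{amalg}
Let $Y$ be a subspace of $\fA$ on which every $P_\sigma$ is strictly singular.
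Then some subspace of $Y$ embeds into $U$.
\end{lemma}

\begin{proof}
Compact perturbations preserve strict singularity. So we may assume that $Y$ is
a block subspace, and we work with its finitely supported vectors.

Suppose first that $Y$ has a normalized block sequence with $\rho(y_k)\to0$.
Then $q_j(y_k)\to0$ for each $j$. After passing to a subsequence, there are
successive finite intervals $J_k$ with
$\|\sum_{j\notin J_k}q_j(y_k)u_j\|_U\le4^{-k}$. Then $(y_k)$ is equivalent to
the block sequence $(\sum_{j\in J_k}q_j(y_k)u_j)_k$ of $U$, as required.

Otherwise, after passing to a tail of $Y$, there is $C$ with
$\|y\|\le C\rho(y)$ on $Y$. We derive a contradiction. If $y\in Y$,
$\rho(y)\le2$, and $\rho(y^t)\ge\delta$ for $4^j$ pairwise incomparable nodes
$t$, then $2^j\delta\le q_j(y)\le2C$. So for each $\delta>0$ there is an integer
$n(\delta)\ge2$ such that, for all $y\in Y$ with $\rho(y)\le 2$,
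\begin{equation}\label{few}
\text{every antichain in }\{t:\rho(y^t)\ge\delta\}\text{ has fewer than }n(\delta)\text{ elements.}
\end{equation}
Put $n=n(1/2)$ and $\delta=1/n$, and let
$\cK(y)=\{\sigma:\rho_\sigma(y)\ge\delta\}$. This is a clopen set.

\medskip
\textbf{Claim:} Let $(y_k)$ be a block sequence in $Y$ with $\rho(y_k)=1$. After
passing to a subsequence, there is a finite set $F\subset\cK$ such that each
neighborhood of $F$ contains $\cK(y_k)$ for all large $k$.
\medskip

Let $\Lambda_k$ be the set of nodes enumerated before $\supp y_k$. If
$\sigma\in\cK(y_k)$ and $t$ is its first node outside $\Lambda_k$, then
$\rho(y_k^t)\ge\delta$. These nodes $t$ form an antichain, and $t$ determines
$\sigma\cap\Lambda_k$. By \eqref{few}, the paths $\sigma\cap\Lambda_k$ with
$\sigma\in\cK(y_k)$ can be listed, with repetitions, as
$\sigma_{k,1},\dots,\sigma_{k,n(\delta)}$. Pass to a subsequence along which
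each $(\sigma_{k,i})_k$ converges, and let $F$ be the set of limits. Since
$\Lambda_k$ increases to $\Lambda$, the claim follows.

For $i=1,\dots,n$ choose in turn a block sequence $(y_{i,k})_k$ and a finite set
$F_i$ as in the claim, so that every $\cK(y_{i,k})$ misses
$F_1\cup\dots\cup F_{i-1}$. This is possible because finitely many strictly
singular operators are simultaneously small on some unit vector of each tail of
$Y$. Next choose successive vectors $v_n<v_{n-1}<\dots<v_1$, in this order, with
$v_i$ a term of $(y_{i,k})_k$. The closed set $\bigcup_{l>i}\cK(v_l)$ misses
$F_i$, so we can make $\cK(v_i)$ disjoint from it. Thus the sets $\cK(v_i)$ are
pairwise disjoint, and $v=\sum v_i$ satisfies $\rho(v)\le1+n\delta=2$.

Pick $\sigma_i$ with $\rho_{\sigma_i}(v_i)=1$. The initial segment
$\sigma_i\cap\bigcup_{l\ne i}\sigma_l$ lies in a single $\sigma_l$ with
$l\neq i$, and $\rho_{\sigma_l}(v_i)<\delta$. So $\sigma_i$ has a first node
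$t_i$ outside this segment, and
$\rho(v^{t_i})\ge\rho(v_i^{t_i})\ge1-\delta\ge1/2$. The nodes $t_1,\dots,t_n$
are pairwise incomparable, which contradicts \eqref{few}.
\end{proof}

\begin{thm}\label{jump}
Let $(X_\theta)$ be a Borel family such that $X_\theta$ is $U$-saturated for all
$\theta\in\IF$, and let $A\subset2^\N$ be $\Sigma^1_2$. There is a Borel map
$\Psi:2^\N\to\SB$ such that
\begin{enumerate}[(i)]
\item if $\xi\in A$, then $X_\theta$ embeds into $\Psi(\xi)$ for some
$\theta\in\WF$;
\item if $\xi\notin A$, then $\Psi(\xi)$ is $U$-saturated.
\end{enumerate}
\end{thm}

\begin{proof}
There is a Borel map $g:2^\N\times\N^\N\to\Tr$ such that $\xi\in A$ if and only
if $g(\xi,\eta)\in\WF$ for some $\eta$. Consider the pairs
$(\xi,\bar m)\in2^\N\times\N^\N$ such that $(d_{m_i})_i$ is equivalent to the
basis of $X_{g(\xi,\eta)}$ for some $\eta$. They form an analytic set, which is
the projection of the set of branches of a tree $\Theta$ on
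$2\times\N\times\N$. Let $\Gamma(\xi)\subset\Lambda$ consist of the nodes of
length one and the nodes $t$ with $(\xi|_{|t|},t)\in\Theta$. Identify $\fA$ with
a subspace of $C(\Delta)$, and put $\Psi(\xi)=[e_t:t\in\Gamma(\xi)]$. The set of
$\xi$ for which $\Psi(\xi)$ meets a given open set is open, so $\Psi$ is Borel.

Every normalized basic sequence is equivalent to some $(d_{m_i})_i$, by the
principle of small perturbations. So, up to isomorphism, the spaces
$P_\sigma\fA$ with $\sigma\subset\Gamma(\xi)$ infinite are exactly the spaces
$X_{g(\xi,\eta)}$. This gives (i). For all other paths, $P_\sigma$ has finite
rank on $\Psi(\xi)$. By Lemma \ref{amalg}, each subspace of $\Psi(\xi)$
therefore has a subspace which embeds into $U$ or into some $X_{g(\xi,\eta)}$.
This gives (ii).
\end{proof}

\section{$\ell_2$-Baire sums.}\label{secbaire}

For $\theta\in\Tr$, we order $\N$ by declaring $4i\prec_\theta4l$ when
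$s_l\in\theta$ and $s_l$ properly extends $s_i$. There are no other relations.
This order is compatible with the usual one, and it has an infinite chain if and
only if $\theta\in\IF$. Its chains form a compact subset of $2^\N$. For
$z\in\ell_1$, put
\[
|z|_\theta=\sup\Big(\sum_i\|D_iz\|_U^2\Big)^{1/2},
\]
where $(D_i)$ runs over the finite families of chains such that elements of
different chains are incomparable. This norm is $1$-unconditional and lies
between $\|\cdot\|_\infty$ and $\|\cdot\|_1$. It equals $\|\cdot\|_2$ on vectors
which vanish on $4\N$. Part (i) of the next lemma is a form of the upper
$\ell_2$-estimate in \cite{AD}.

\begin{lemma}\label{baire}
Let $I_1<I_2<\cdots$ be finite intervals, $m_k\in I_k$, $\supp z_k\subset I_k$
and $|z_k|_\theta\le1$.
\begin{enumerate}[(i)]
\item If $\|Dz_k\|_U\to0$ for every chain $D$, then some subsequence satisfies
$|\sum a_kz_k|_\theta\le3\|a\|_2$ for all $a\in c_{00}$.
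\item If $\inf_k\|Dz_k\|_U>0$ for some chain $D$, then $(z_k)$ is equivalent to
$(u_{m_k})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $(D_i)$ as in the definition of the norm, write $c_{ik}=\|D_iz_k\|_U$.
Then $\sum_ic_{ik}^2\le1$ for each $k$.

(ii) The lower estimate follows from (U1) applied to $(Dz_k)$. If $c'$ is the
$2$-concavity constant of $U$, then
\[
\Big(\sum_i\Big\|\sum_ka_kD_iz_k\Big\|_U^2\Big)^{1/2}
\le c\Big(\sum_i\Big\|\sum_ka_kc_{ik}u_{m_k}\Big\|_U^2\Big)^{1/2}
\le cc'\Big\|\sum_ka_ku_{m_k}\Big\|_U .
\]

(i) We begin with a claim.

\medskip
\textbf{Claim:} Given $\eps>0$, every subsequence has a further subsequence
along which each chain $D$ satisfies $\|Dz_k\|_U\ge\eps$ for at most one $k$.
\medskip

If not, Ramsey's theorem gives a subsequence in which each pair $k<l$ admits a
chain $D$ with $\|Dz_k\|_U,\|Dz_l\|_U\ge\eps$. We may take $D$ downward closed.
Fix $l$. The least element $t$ of $D'=D\cap[\min I_l,\infty)$ determines
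$D\setminus D'$, and chains $D'$ with different $t$ are mutually incomparable.
So at most $n=\lfloor\eps^{-2}\rfloor$ values of $t$ occur as $k$ varies. Hence
there are $n$ chains such that each $z_k$ with $k<l$ has norm at least $\eps$ on
one of them. By compactness, there are $n$ chains which work for all $k$. One of
them works for infinitely many $k$, contrary to the hypothesis. This proves the
claim.

Apply the claim before choosing each new term. After relabeling, we get a
subsequence such that
\[
\min\{\|Dz_l\|_U,\|Dz_{l'}\|_U\}<\eps_l:=2^{-l}/\max I_{l-1}
\]
for all chains $D$ and all $2\le l<l'$. Let $a$ be supported in $[1,n]$, and let
$(D_i)$ be as above. Discard the chains which miss $I_1\cup\dots\cup I_n$. Let
$k(i)$ be the least $k$ such that $D_i$ meets $I_k$, and let $l(i)$ maximize
$c_{il}$ over $k(i)<l\le n$. For a finite sequence $(b_l)$ of nonnegative
numbers, telescoping gives
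$\sum_lb_l-\max_lb_l=\sum_l\min\{b_l,\max_{l'>l}b_{l'}\}$. Therefore
\[
\Big\|D_i\sum_la_lz_l\Big\|_U\le|a_{k(i)}|c_{i,k(i)}+|a_{l(i)}|c_{i,l(i)}
+\|a\|_\infty\sum_{l>k(i)}\eps_l ,
\]
where the middle term is absent if $k(i)=n$. As a sequence in $i$, each of the
first two terms has $\ell_2$-norm at most $\|a\|_2$. The chains are disjoint, so
at most $\max I_{l-1}$ of them have $k(i)<l$. Hence the third term has
$\ell_1$-norm at most $\|a\|_\infty$.
\end{proof}

\section{Spaces with weights indexed by a tree.}\label{secnorm}

\subsection{The norms.}

Let $\delta_0=1/2$ and, for $j\ge1$, let
\[
w_j=2^{-5^j},\qquad \delta_j=\frac{\delta_{j-1}}{2\cdot5^j},\qquad n_j=2^{1/\delta_j}.
\]
For $j\ge0$ define $p_j$ by $1/p_j=1-\delta_j$. Then $p_0=2$, the sequence
$(p_j)$ decreases to $1$, and $3^{\delta_j}<2$. Also,
\begin{equation}\label{param}
\sum_jw_j\le\frac1{16},\qquad \sum_{l>j}w_l\le w_j^2,\qquad
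n_j^{\delta_j}=2,\qquad n_j^{-\delta_{j-1}}=w_j^2 .
\end{equation}
For a bimonotone seminorm $N$ on $c_{00}$, put
\[
\Var_jN(x)=\max\Big\{\Big(\sum_iN(I_ix)^{p_j}\Big)^{1/p_j}: I_1<I_2<\cdots\text{ intervals}\Big\}.
\]
This is a bimonotone seminorm which dominates $N$. The operation $\Var_j$ is
monotone and sublinear, and $\Var_i\Var_jN=\Var_jN$ for $i\le j$.

Fix an injective map $\kappa$ into $\{2,6,10,\dots\}$, defined on the tuples
$(j,f_1,\dots,f_i)$ with $j$ odd, $i\ge0$, and $f_1<\dots<f_i$ nonzero rational
vectors of $c_{00}$. We choose $\kappa$ so that it increases when a tuple is
extended, $\kappa(j)>j$, and $w_{\kappa(j)}\le n_j^{-2}$. This is the coding of
Maurey and Rosenthal \cite{MR}.

\begin{defn}
Fix $\theta\in\Tr$. We define norms $N_r$ ($r\ge0$) and seminorms $Q_j$
($j\ge1$) on $c_{00}$ by
\[
N_r=\max\{\|\cdot\|_\infty,\Phi_r\},\qquad
\Phi_r(x)=\Big|\sum_{j>r}w_jQ_j(x)e_j\Big|_\theta,\qquad V_r=\Var_rN_r,
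\]
together with one of the following two rules.
\begin{enumerate}
\item[(X)] $Q_j=V_j$ for all $j$.
\item[(H)] $Q_j=V_j$ for even $j$. For odd $j$,
$Q_j(x)=\frac12\sup|\sum_{i\le d}f_i(Ix)|$, where $I$ runs over intervals and
$(f_i)_{i\le d}$ over the \emph{$j$-special} sequences. These are the sequences
$f_1<\dots<f_d$ of nonzero rational vectors, with $d\le n_j$, such that each
$f_i$ has norm less than $1$ as a functional on $(c_{00},w_{l_i}V_{l_i})$, where
$l_i=\kappa(j,f_1,\dots,f_{i-1})$.
\end{enumerate}
The completion of $(c_{00},N_0)$ is called $X_\theta$ under rule (X), and
$H_\theta$ under rule (H).
\end{defn}

To solve these equations, start with $N_r=\|\cdot\|_\infty$ for all $r$ and
apply the formulas repeatedly. For each $r$ this gives an increasing sequence of
bimonotone norms, bounded by $\|\cdot\|_1$ and Borel in $\theta$. The
convergence is uniform on bounded subsets of finite dimensional spaces. Since
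the inequality in (H) is strict, a sequence which is special for the limits is
special at some finite stage. So the limits satisfy the equations, and we use
this solution. In particular, $(X_\theta)$ and $(H_\theta)$ are Borel families.

The rest of this section applies to both rules. The norms $N_r$ decrease as $r$
grows, and
\begin{equation}\label{ineq}
w_jV_j\le N_r\ \ (j>r,\ j\text{ even}),\qquad Q_j\le V_j,\qquad
V_i\le2V_j\ \ (i\le j).
\end{equation}
The first inequality is immediate. For the second, let $(f_i)$ be $j$-special,
and let $I_i$ be the part of $I$ in the smallest interval containing
$\supp f_i$. The first inequality and H\"older's inequality give
$\sum|f_i(Ix)|\le\sum N_j(I_ix)\le n_j^{\delta_j}V_j(x)=2V_j(x)$. For the third,
note that $N_{j-1}\le N_j+w_jQ_j\le(1+w_j)V_j$. Applying $\Var_{j-1}$, we get
$V_{j-1}\le(1+w_j)V_j$, and $\prod(1+w_j)<2$.

Given a block sequence $(y_k)$, we write $y(a)=\sum a_ky_k$.

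\begin{lemma}\label{cut}
Let $(y_k)$ be a block sequence, and let $M$ be a bimonotone seminorm such that
$N_j(y(a))\le M(a)$ for all $a$ and $V_j(y_k)\le M(e_k)$ for all $k$. Then
$V_j(y(a))\le3^{\delta_j}\Var_jM(a)$.
\end{lemma}

\begin{proof}
Let $I_1<I_2<\cdots$ be intervals and $p=p_j$. Put
$F_i=\{k:\supp y_k\subset I_i\}$, and let $B$ be the set of indices which lie in
no $F_i$. The vector $I_iy(a)$ is the sum of $y(F_ia)$ and at most two nonzero
vectors $a_kI_iy_k$ with $k\in B$. Hence
\[
\sum_iN_j(I_iy(a))^p\le3^{p-1}\Big(\sum_iM(F_ia)^p+\sum_{k\in B}|a_k|^pV_j(y_k)^p\Big).
\]
The sets $F_i$ and the singletons from $B$ are disjoint intervals. So the right
side is at most $3^{p-1}\Var_jM(a)^p$.
\end{proof}

\subsection{Flat sequences.}

The next notion plays the role of the rapidly increasing sequences of
\cite{S,GM}.

\begin{defn}
A finite or infinite block sequence $(y_k)$, together with integers
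$1\le r_1<r_2<\cdots$, is \emph{$C$-flat} if $N_{r_k}(y_k)\ge1$ and
$V_j(y_k)\le C$ for all $j\le r_k$. The \emph{profile} of $y_k$ is
\[
z_k=\sum_{j>r_k}w_jQ_j(y_k)e_j\in\ell_1 .
\]
Note that $|z_k|_\theta\le C$. The sequence is \emph{$C$-tame} if it is $C$-flat
and $|\sum a_kz_k|_\theta\le C\|a\|_2$ for all $a$.
\end{defn}

\begin{lemma}\label{flat}
Every block subspace $Y$ contains an infinite $16$-flat sequence.
\end{lemma}

\begin{proof}
Fix $r$. By \eqref{ineq}, it suffices to find a finitely supported nonzero
$x\in Y$ with $V_r(x)\le8N_r(x)$, since this can then be done in each tail of
$Y$. Also by \eqref{ineq}, $V_r\le C_rN_r$ for some $C_r$. Choose $n\ge2$ with
$C_rn^{-\delta_r}\le1$.

There are $x_1<\dots<x_n$ in $Y$ with $N_r(x_i)\le1$ whose sum $x$ satisfies
$N_r(x)\ge n/2$. Otherwise, by induction on $m$, every sum $v$ of $n^m$
successive $N_r$-normalized vectors $v_i\in Y$ would have $N_r(v)\le(n/2)^m$.
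But for even $j>r$,
\[
N_r(v)\ge w_j\Big(\sum_iV_j(v_i)^{p_j}\Big)^{1/p_j}\ge\frac{w_j}2\,n^{m(1-\delta_j)} .
\]
This is a contradiction if $n^{\delta_j}<2$ and $m$ is large. Now Lemma
\ref{cut}, with $M=\|\cdot\|_1+C_r\|\cdot\|_\infty$, gives
$V_r(x)\le2(n+C_rn^{1/p_r})\le4n\le8N_r(x)$.
\end{proof}

Let $(y_k)$ be $C$-flat. Write $a^{[r]}$ for the restriction of $a$ to
$\{k:r_k\ge r\}$, and put
\[
M_r(a)=\max\{N_r(y(a^{[r]})),\,C\|a^{[r]}\|_\infty\},\qquad
G(a)=C\|a\|_\infty+\Big|\sum_k|a_k|z_k\Big|_\theta .
\]
Each $M_r$ is a bimonotone seminorm, and $M_r\le C\|\cdot\|_1$. If $a$ is
supported in $[1,n]$, then $M_r(a)=0$ for $r>r_n$. If $(y_k)$ is $C$-tame, then
$G\le2C\|\cdot\|_2$. All our upper estimates come from the next lemma, by
downward induction on $r$.

\begin{lemma}\label{basic}
For all $j,r\ge0$ and all $a$,
\begin{align}
V_j(y(a^{[j]}))&\le3^{\delta_j}\Var_jM_j(a),\label{B1}\\
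M_r(a)&\le G(a)+\Big|\sum_{l>r}w_lQ_l(y(a^{[l]}))e_l\Big|_\theta .\label{B2}
\end{align}
\end{lemma}

\begin{proof}
The first inequality is Lemma \ref{cut} for the sequence $(y_k)_{r_k\ge j}$. For
the second, note that $\|y(a^{[r]})\|_\infty\le C\|a\|_\infty$ and that, for
$l>r$,
\[
w_lQ_l(y(a^{[r]}))\le w_lQ_l(y(a^{[l]}))+\sum_{k:\,r_k<l}|a_k|w_lQ_l(y_k).
\]
The last sum is the $l$-th coordinate of $\sum|a_k|z_k$.
\end{proof}

\begin{lemma}\label{dich}
Let $(y_k)$ be an infinite $C$-flat sequence. If $\|Dz_k\|_U\to0$ for every
chain $D$, then $(y_k)$ has a $4C$-tame subsequence. Otherwise, it has a
subsequence equivalent to a subsequence of $(u_n)$.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $\|z_k-z_k'\|_1\le2^{-k}$, where
$z'_k$ is the restriction of $z_k$ to $(r_k,r_{k+1}]$. This persists in further
subsequences. The first assertion now follows from Lemma \ref{baire}(i).

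For the second, we first note that for each $j$ there is $\nu(j)$ such that
$\Var_j\|\cdot\|_U\le3\|\cdot\|_U$ on vectors $x$ supported in
$[\nu(j),\infty)$. Indeed, by (U2), the $\nu(j)$ largest of the numbers
$\|I_ix\|_U$ have sum at most $2\|x\|_U$. By (U3) and \eqref{delete}, with
$1<q<p_j$, the others have $\ell_{p_j}$-norm at most $\|x\|_U$ if $\nu(j)$ is
large. We take $\nu$ increasing.

Pass to a subsequence such that $r_{k+1}\ge\nu(r_k)$ for all $k$, and
$\inf_k\|Dz'_k\|_U>0$ for some chain $D$. Let
$E(a)=\|\sum a_ku_{r_k+1}\|_U$. All indices with $r_k\ge j$, except perhaps the
first, satisfy $r_k\ge\nu(j)$. So $\Var_jE(a^{[j]})\le4E(a)$. By Lemma
\ref{baire}(ii), there is $K$ such that $G\le KE$ and
$E(a)\le K|\sum|a_k|z'_k|_\theta$. Since $Q_j$ is bimonotone,
$Q_j(y(a))\ge|a_k|Q_j(y_k)$ for all $j$ and $k$. Hence $N_0(y(a))\ge E(a)/K$.

Fix $n$ and consider vectors supported in $[1,n]$. We show that $M_r\le2KE$,
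which is trivial for large $r$. If it holds for all $j>r$, then
$M_j(a)\le2KE(a^{[j]})$, and so $\Var_jM_j\le8KE$, for those $j$. Lemma
\ref{basic} then gives $M_r\le KE+\sum_j16w_jKE\le2KE$. For $r=0$ we obtain
$N_0(y(a))\le2KE(a)$.
\end{proof}

\subsection{Exact pairs.}

\begin{lemma}\label{sums}
Let $j\ge1$, let $(y_k)_{k\le n_j}$ be $C$-tame with $r_1\ge j$, and let
$y=\sum y_k$. Then
\begin{enumerate}[(i)]
\item $N_j(y)\le27Cw_j^2n_j$, and $V_i(y)\le18Cw_jn_j$ for all $i<j$;
\item if $Q_j(y)\le C$, then $N_0(y)\le27Cw_j^2n_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=\emptyset$ for (i) and $J=\{j\}$ for (ii). Put
$S_r(m)=\sum_{l>r,\,l\notin J}w_lm^{1/p_l}$. We claim that, for all $r\geq 0$
and all intervals $F\subset[1,n_j]$ with $m\geq 1$ elements,
\begin{equation}\label{ind}
M_r(1_F)\le3C\big(m^{1/2}+4S_r(m)\big),\qquad
\Var_rM_r(1_F)\le3C\big(m^{1/p_r}+4S_r(m)\big).
\end{equation}
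For a fixed $r$, the first inequality for all $F$ implies the second. Indeed,
if $m=\sum m_i$, then $(m_i^{1/2})_i$ has $\ell_{p_r}$-norm at most $m^{1/p_r}$,
and $(m_i^{1/p_l})_i$ has $\ell_{p_r}$-norm at most $m^{1/p_l}$ for $l>r$. Both
inequalities are trivial for large $r$. Assume that they hold for all $l>r$. In
\eqref{B2}, we estimate the terms with $l\notin J$ by \eqref{B1}, and a term
with $l\in J$ by $Q_l(y(1_F))\le Q_l(y)\le C$. This gives
\[
M_r(1_F)\le2Cm^{1/2}+C+\sum_{l>r,\,l\notin J}6Cw_l\big(m^{1/p_l}+4S_r(m)\big)
\le3C\Big(m^{1/2}+\frac52S_r(m)\Big),
\]
which proves \eqref{ind}.

Now let $m=n_j$. By \eqref{param}, we have $m^{1/p_i}\le w_j^2m$ for $0\le i<j$,
as well as $\sum_{l\ne j}w_lm^{1/p_l}\le2w_j^2m$ and $w_jm^{1/p_j}=w_jm/2$. So
the first inequality in \eqref{ind} gives the bounds for $N_j(y)$ and $N_0(y)$.
The second, together with \eqref{B1}, gives
$V_i(y)\le6C(9w_j^2+2w_j)m\le18Cw_jm$.
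\end{proof}

Let $L=10^4$, and let $j$ be even. In analogy with \cite{AT}, we call $(x,f)$ an
\emph{exact pair of weight $j$} if the following hold. The vector $x\in c_{00}$
satisfies
\[
V_i(x)\le L\ \ (i<j),\qquad w_jV_j(x)\le L,\qquad N_j(x)\le Lw_j .
\]
The functional $f$ is rational, is supported in the smallest interval containing
$\supp x$, has norm less than $1$ on $(c_{00},w_jV_j)$, and satisfies $f(x)=1$.

\begin{lemma}\label{exact}
\begin{enumerate}[(i)]
\item Let $Y$ be a block subspace which contains an infinite $64$-tame sequence.
For each even $j$ and each tail of $Y$, there is an exact pair $(x,f)$ of weight
$j$ with $x$ in that tail.
\item Let $(x_k,f_k)$ be exact pairs of weights $j_1<j_2<\cdots$, with
$x_1<x_2<\cdots$. Then $(x_k)$ is $L$-flat with $r_k=j_k-1$, and its profiles
satisfy $z_k(j_k)\ge1$. If no $j_k$ lies in $4\N$, then $(x_k)$ is $2L$-tame.
\end{enumerate}
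\end{lemma}

\begin{proof}
(i) Let $y$ be a sum of $n_j$ late terms of the tame sequence, and put
$x=4y/(w_jn_j)$. We have $n_j/2=n_j^{1/p_j}\le V_j(y)\le64n_j$, so
$2\le w_jV_j(x)\le256$. Lemma \ref{sums}(i) gives the other two upper bounds. By
the Hahn--Banach theorem and bimonotonicity, there is a rational $f$ with the
required support and norm such that $f(x)\ge1$. Replace $x$ by $x/f(x)$.

(ii) We have $N_{j_k-1}(x_k)\ge w_{j_k}V_{j_k}(x_k)\ge1$, so the sequence is
$L$-flat. Moreover, $1\le z_k(j_k)\le L$, and the rest of $z_k$ has norm
$\Phi_{j_k}(x_k)\le Lw_{j_k}$. If no $j_k$ lies in $4\N$, it follows that
$|\sum a_kz_k|_\theta\le L\|a\|_2+L\|a\|_\infty$.
\end{proof}

\begin{prop}\label{cases}
If $\theta\in\WF$, then every block subspace of $X_\theta$ or $H_\theta$
contains an infinite $64$-tame sequence. If $\theta\in\IF$, then $X_\theta$ and
$H_\theta$ are $U$-saturated.
\end{prop}

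\begin{proof}
Let $Y$ be a block subspace. Apply Lemma \ref{dich} to a $16$-flat sequence in
$Y$. If $\theta\in\WF$, then all chains are finite, and we get a $64$-tame
subsequence.

Let $\theta\in\IF$. Either we get a sequence equivalent to a subsequence of
$(u_n)$, and we are done, or we get a $64$-tame sequence. In the latter case,
take an infinite chain $D=\{j_1<j_2<\cdots\}\subset4\N$. By Lemma \ref{exact},
there are exact pairs $(x_k,f_k)$ of weights $j_k$ with $x_1<x_2<\cdots$ in $Y$.
The sequence $(x_k)$ is flat, and its profiles satisfy $\|Dz_k\|_U\ge1$. By
Lemma \ref{dich}, it has a subsequence equivalent to a subsequence of $(u_n)$.
\end{proof}

\section{Complexity of the inevitable classes.}\label{secclasses}

\subsection{Containing a hereditarily indecomposable subspace.}

With exact pairs available, we can follow the scheme of \cite{GM}.

\begin{prop}\label{hi}
If $\theta\in\WF$, then $H_\theta$ is hereditarily indecomposable.
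\end{prop}

\begin{proof}
Let $Y$ and $Y'$ be block subspaces, let $j$ be odd, and put $n=n_j$. By
Proposition \ref{cases} and Lemma \ref{exact}, we can choose exact pairs
$(x_k,f_k)$ of weights $j_k=\kappa(j,f_1,\dots,f_{k-1})$, for $k\le n$, such
that $x_1<\dots<x_n$, with $x_k\in Y$ for even $k$ and $x_k\in Y'$ for odd $k$.
The sequence $(f_k)$ is $j$-special, so $N_0(\sum x_k)\ge w_jn/2$.

Let $y=\sum(-1)^kx_k$. We show that $Q_j(y)\le3L$. Take an interval $I$ and a
$j$-special sequence $(g_i)_{i\le d}$, and put
$l_i=\kappa(j,g_1,\dots,g_{i-1})$. For all $i$ and $k$ we have
$|g_i(Ix_k)|\le w_{l_i}V_{l_i}(x_k)$. The right side is at most $Lw_{l_i}$ if
$l_i<j_k$, at most $L$ if $l_i=j_k$, and at most $N_{j_k}(x_k)\le Lw_{j_k}$ if
$l_i>j_k$. Since $w_{l_i},w_{j_k}\le n^{-2}$, the pairs with $l_i\ne j_k$
contribute at most $L$ to $|\sum_ig_i(Iy)|$.

As $\kappa$ is injective, $l_i=j_k$ holds only if $i=k$ and $g_m=f_m$ for all
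$m<k$. So the remaining pairs are $(k,k)$ with $k\le k_0$, for some $k_0$, and
$g_k=f_k$ for $k<k_0$. The indices $k<k_0$ with $\supp x_k\subset I$ form an
interval and contribute $(-1)^k$ each, so their total has modulus at most $1$.
At most three other terms are nonzero: the term $k_0$, and two terms for which
$I$ cuts $x_k$. Altogether $|\sum_ig_i(Iy)|\le5L$, and so $Q_j(y)\le3L$.

By Lemma \ref{exact}(ii), the sequence $((-1)^kx_k)$ is $3L$-tame, with
$r_1=j_1-1\ge j$. Lemma \ref{sums}(ii) now gives
\[
N_0\Big(\sum(-1)^kx_k\Big)\le81Lw_j^2n\le162Lw_j\,N_0\Big(\sum x_k\Big).
\]
Since $w_j\to0$, the criterion in Section \ref{back} applies.
\end{proof}

\begin{cor}\label{chi}
$\Con_\HI$ is $\Sigma^1_2$-complete.
\end{cor}

\begin{proof}
By Propositions \ref{cases} and \ref{hi}, Theorem \ref{jump} applied to
$(H_\theta)$ gives the map $\Psi$ of Theorem \ref{main} for $\cP=\HI$. Every
subspace of a $U$-saturated space contains an unconditional basic sequence, so
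it is not HI. Hence $\Psi^{-1}(\Con_\HI)=A$. The upper bound is in Theorem
\ref{braga}.
\end{proof}

\subsection{Containing a continuously tight subspace.}

\begin{cor}
$\Con_\CT$ is $\Sigma^1_2$-complete.
\end{cor}

\begin{proof}
Use the map $\Psi$ of Corollary \ref{chi} with $U=\ell_1$. If $\xi\in A$, then
$\Psi(\xi)$ has an HI subspace. That subspace has no minimal subspace, so it has
a continuously tight one. If $\xi\notin A$, then every subspace of $\Psi(\xi)$
contains the minimal space $\ell_1$, so none is continuously tight. The upper
bound is again in Theorem \ref{braga}.
\end{proof}

\subsection{Containing a minimal subspace.}

\begin{prop}\label{min}
Every infinite $C$-tame sequence $(y_k)$ in $X_\theta$ is equivalent to the
basis of $X_\theta$. In particular, $X_\theta$ is minimal if $\theta\in\WF$.
\end{prop}

\begin{proof}
The second assertion follows from the first and Proposition \ref{cases}. Recall
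that now $Q_j=V_j$ for all $j$. We fix $n$ and consider vectors $a$ supported in
$[1,n]$. The constants will not depend on $n$.

\emph{Lower estimate.} Let $\eps_k=2\sum_{j>r_k}w_j$, so that
$\sum_k\eps_k\le1/2$. Put $\eta_{r,k}=\eps_k$ if $r\le r_k$, and $\eta_{r,k}=1$
otherwise. We claim that
\begin{equation}\label{low}
N_r(a)\le N_r(y(a))+\sum_k\eta_{r,k}|a_k| .
\end{equation}
For $r>r_n$ this follows from $N_r\le\|\cdot\|_1$. Assume that it holds for all
$j>r$. Applying it to the restrictions of $a$ to successive intervals, we get
$V_j(a)\le V_j(y(a))+\sum_k\eta_{j,k}|a_k|$ for $j>r$. Since
\[
\sum_jw_j\eta_{j,k}\le\frac{\eps_k}{16}+\frac{\eps_k}2\le\eta_{r,k},
\]
the right side of \eqref{low} dominates $\Phi_r(a)$. It also dominates each
$|a_k|$, because either $N_r(y_k)\ge1$ or $\eta_{r,k}=1$. This proves
\eqref{low}. For $r=0$ we obtain $N_0(a)\le2N_0(y(a))$.

\emph{Upper estimate.} For $j\ge1$, let
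\[
\gamma_j=(2\cdot16^j+1)^{\delta_j}+2^{-j},\qquad
K_j=4C\prod_{l\ge j}3^{\delta_l}\gamma_l .
\]
The products converge because $\sum j\delta_j<\infty$. We claim that
\begin{equation}\label{up}
3^{\delta_j}\Var_jM_j(a)\le K_jV_j(a)\qquad(j\ge1).
\end{equation}
If $j$ is so large that $n^{\delta_j}\le2$, then the left side is at most
$2C\|a\|_1\le4C\|a\|_{p_j}\le4CV_j(a)$. Let $j\ge0$, and assume that \eqref{up}
holds for all indices greater than $j$. Lemma \ref{basic} gives
\begin{equation}\label{step}
M_j(a)\le2C\|a\|_2+K_{j+1}\Phi_j(a)\le K_{j+1}\Big(\frac12\|a\|_2+\Phi_j(a)\Big).
\end{equation}
Suppose that $j\ge1$, and let $B$ be a set of $16^j$ coordinates at which $|a|$
is largest. Since $1/p_j\ge3/4$, inequality \eqref{delete} gives
$\|a\|_2\le\sum_{k\in B}|a_k|+2^{-j}V_j(a)$. The complement of $B$ is a disjoint
union of at most $16^j+1$ intervals $I_i$. As $\Phi_j(e_k)\le1/2$, we have
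$\Phi_j(a)\le\frac12\sum_{k\in B}|a_k|+\sum_iN_j(I_ia)$. Therefore
\[
\frac12\|a\|_2+\Phi_j(a)\le\sum_{k\in B}|a_k|+\sum_iN_j(I_ia)+2^{-j}V_j(a)
\le\gamma_jV_j(a).
\]
The last step is H\"older's inequality for at most $2\cdot16^j+1$ disjoint
intervals. Thus $M_j\le K_{j+1}\gamma_jV_j$. Since $\Var_jV_j=V_j$, this proves
\eqref{up}.

Finally, take $j=0$ in \eqref{step}. As $\|a\|_2\le V_1(a)\le N_0(a)/w_1$, we
get $N_0(y(a))\le17K_1N_0(a)$.
\end{proof}

\begin{cor}
$\Con_\M$ is $\Sigma^1_2$-complete.
\end{cor}

\begin{proof}
By Propositions \ref{cases} and \ref{min}, Theorem \ref{jump} applied to
$(X_\theta)$ gives the map $\Psi$ of Theorem \ref{main} for $\cP=\M$. Take
$U=T$. A minimal subspace of a $T$-saturated space would embed into $T$, which
is impossible. So $\Psi^{-1}(\Con_\M)=A$. The upper bound is in Theorem
\ref{braga}.
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{trees}.

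\subsection{Continuously tight bases.}

Let $\mathcal{CT}$ be the set of continuously tight sequences, inside the
standard Borel space of basic sequences of $C(\Delta)$.

\begin{thm}\label{ct}
$\mathcal{CT}$ is complete coanalytic.
\end{thm}

For the upper bound we use a variant of the asymptotic game of
\cite[Section 3]{FR}, in which the block sequence is revealed during the play.

Let $\mathbf Q$ be the countable set of nonzero rational combinations of
$(e_n)$, with a fixed enumeration. In the definition of continuous tightness we
may replace $bb(e_n)$ by the block sequences from $\mathbf Q$. Indeed, one can
pass between the two sets by normalizing each term, or by approximating the
$k$-th term within $2^{-k}$ without changing its support. Both maps are
continuous and preserve the isomorphism type of the span.

For $K\in\N$, the game $\mathcal G_K$ is played as follows. Player II opens with
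a finite set $B\subset\N$. In round $m$, player I either passes or names an
integer $b$. Then II plays the term $y_m\in\mathbf Q$ of a block sequence. If I
named $b$, she also adds a finite subset of $[b,\infty)$ to $B$, and plays the
next term of a second sequence $(x_k)$ in $\mathbf Q$. This term must be
supported in the current set $B$. Player II wins if, at every stage, the vectors
$x_1,\dots,x_k$ played so far are $K$-equivalent to $y_1,\dots,y_k$. The game is
closed for II, so it is determined.

\begin{lemma}\label{game}
A basic sequence is continuously tight if and only if player I has a winning
strategy in $\mathcal G_K$ for every $K$.
\end{lemma}

\begin{proof}
Suppose that $\bar y\mapsto(I_j)$ witnesses continuous tightness. Player I
passes until the terms $y_m$ already played determine an interval $I_j$ which
lies beyond $B$ and beyond all integers named before. He then names
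$\max I_j+1$. By continuity, he names infinitely many integers in every run, and
the final set $B$ misses infinitely many $I_j$. By \eqref{tight}, II cannot win.

Conversely, fix a winning strategy $\tau_K$ for I in each $\mathcal G_K$. Given
$\bar y$ and $\alpha\in\N$, let $\Pi_\alpha(\bar y)$ be the set of pairs
$(K,\pi)$ such that $K\le\alpha$ and $\pi$ is a position of $\mathcal G_K$, with
I to move, in which
\begin{enumerate}[(a)]
\item I has followed $\tau_K$, and II has not yet lost;
\item II has played an initial segment of $\bar y$ of length at most $\alpha$;
\item $B\subset[1,\alpha)$, and each $x_k$ is among the first $\alpha$ elements
of $\mathbf Q$.
\end{enumerate}
This set is finite and depends only on $y_1,\dots,y_\alpha$. Let II continue
from such a position with the next terms of $\bar y$. Player I would lose by
passing forever, so $\tau_K$ eventually names an integer $b(K,\pi,\bar y)$. This
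integer is determined by finitely many terms of $\bar y$. Put $\alpha_1=1$. Let
$\beta_j$ be the least integer greater than $\alpha_j$ and than all
$b(K,\pi,\bar y)$ with $(K,\pi)\in\Pi_{\alpha_j}(\bar y)$, and let
$\alpha_{j+1}=\beta_j+1$. The intervals $I_j=[\alpha_j,\beta_j]$ depend
continuously on $\bar y$.

Suppose that \eqref{tight} fails for $\bar y$ and $S$, and let
$B_\infty=\N\setminus\bigcup_{j\in S}I_j$. By a small perturbation, there are
$K$ and vectors $x_k\in\mathbf Q$, supported in $B_\infty$, such that $(x_k)$ is
$K$-equivalent to $(y_k)$. We show that II can play these two sequences against
$\tau_K$, which is a contradiction. She opens with $B_\infty\cap[1,\alpha_j)$,
where $j\in S$ and $\alpha_j\ge K$. Assume that the position belongs to
$\Pi_{\alpha_j}(\bar y)$, with $j\in S$ and $B=B_\infty\cap[1,\alpha_j)$. She
follows $\bar y$ until I names an integer $b$, and then $b\le\beta_j$. She now
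takes $j'>j$ in $S$ and adds $B_\infty\cap[\alpha_j,\alpha_{j'})$ to $B$. This
is allowed, because that set lies beyond $\beta_j$. If $j'$ is large enough, she
can play the next $x_k$, and the new position belongs to
$\Pi_{\alpha_{j'}}(\bar y)$. So she can continue forever.
\end{proof}

The $\Pi^1_1$-hardness of $\mathcal{CT}$ and $\CT$ is stated in
\cite[Section 5.4]{Br}. The argument there appears to require a strongly
asymptotic $\ell_1$ estimate in a space whose chains span copies of
$\ell_\infty^n$. We therefore give a different reduction.

\begin{proof}[Proof of Theorem \ref{ct}]
In coordinates, the legal moves of $\mathcal G_K$ do not depend on the basic
sequence. The statement that a given strategy of II is winning is a countable
conjunction of Borel conditions on the strategy and the sequence. By determinacy
and Lemma \ref{game}, the complement of $\mathcal{CT}$ is analytic.

For hardness we use the following fact. Suppose that $(e_n)$ is a normalized
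basic sequence such that $\sum\|x_i\|\le2\|\sum x_i\|$ whenever
$x_1,\dots,x_n$ are disjointly supported in $[n,\infty)$, and that $[e_n]$ does
not contain $\ell_1$. Then $(e_n)$ is tight with constants
(\cite[Proposition 4.2]{FR}, based on \cite{DFKO}), and hence continuously tight
\cite[Section 5.4]{Br}.

Identify $n\in\N$ with the node $s_n$. For $x\in c_{00}$, let
\[
\|x\|_W=\sup\Big\|\sum_i\|D_ix\|_1\,e_{\min D_i}\Big\|_{T'},
\]
where $(D_i)$ runs over the finite families of disjoint nonempty chains of
$\NN$. Moving coordinates injectively to the right does not decrease
$\|\cdot\|_{T'}$, so it suffices to use chains contained in $\supp x$. Hence
$\|\cdot\|_W$ inherits the above lower estimate from $\|\cdot\|_{T'}$. For an
infinite tree $\theta$, let $W_\theta=[e_n:s_n\in\theta]$. This space and its
basis are Borel functions of $\theta$. If $\theta\in\IF$, then a branch spans
$\ell_1$, so $W_\theta\notin\CT$. It remains to show that $W_\theta$ does not
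contain $\ell_1$ if $\theta\in\WF$.

Suppose that a block sequence $(y_k)$ in the unit ball of $W_\theta$ is
equivalent to the basis of $\ell_1$. The functions $D\mapsto\|Dy_k\|_1$ are
continuous on the compact set of chains and are bounded by $1$. They tend to $0$
pointwise, since each chain meets $\theta$ in a finite set. By Mazur's theorem,
we may pass to convex blocks and assume that
$m_{k-1}\sup_D\|Dy_k\|_1\le2^{-k}$, where $m_k=\max\supp y_k$ and $m_0=0$.

Given disjoint chains $D_i$, let $v_k$ be the sum of the vectors
$\|D_iy_k\|_1e_{\min D_i}$ over those $i$ with $m_{k-1}<\min D_i\le m_k$. Then
$\|v_k\|_{T'}\le1$. At most $m_{k-1}$ other chains meet $\supp y_k$. So
\[
\Big\|\sum_i\|D_iy(a)\|_1e_{\min D_i}\Big\|_{T'}
\le\Big\|\sum_k|a_k|v_k\Big\|_{T'}+\|a\|_\infty .
\]
By (U1), $(y_k)$ is dominated by a subsequence of the basis of $T$. That
subsequence then spans $\ell_1$, which is impossible.
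\end{proof}

\subsection{Minimal spaces.}

\begin{thm}
The class $\M$ is both $\Pi^1_1$-hard and $\Sigma^1_1$-hard. Thus it is
$\Delta^1_2$, but neither analytic nor coanalytic.
\end{thm}

\begin{proof}
By Theorem \ref{trees} with $U=T$, the map $\theta\mapsto X_\theta$ reduces
$\WF$ to $\M$. Since $c_0$ is minimal, $c_0\oplus X$ is minimal if and only if
$X$ embeds into $c_0$. The class of such $X$ is complete analytic
\cite[Theorem 1.1]{Ku}, and $X\mapsto c_0\oplus X$ is realized by a Borel map on
$\SB$.
\end{proof}

\begin{problem}
Does $\M$ belong to the $\sigma$-algebra generated by the analytic sets?
\end{problem}

\end{document}
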